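# A short proof of the BBP transition for inhomogeneous random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng, He, Liu and Zou proved the law of large numbers for the extreme eigenvalues of finite-rank deformations of random matrices with a stochastic variance profile, under sharp sparsity conditions. We give a short proof of their full theorem. The only external inputs are two textbook facts: the norm bound for the GOE and Talagrand's convex concentration inequality. Finite-moment and sub-Weibull entries, real or complex, are handled by one argument.

## 1. Introduction

### The theorem

Let $H=(\sigma_{ij}W_{ij})_{i,j\le N}$. The matrix $W$ is real symmetric or complex Hermitian. Its entries on and above the diagonal are independent and centered, and $\mathbb E|W_{ij}|^2=1$ for $i<j$. Their laws may depend on $N,i,j$. The profile is deterministic and satisfies
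$$\sigma_{ij}=\sigma_{ji}\ge0,\qquad \sum_j\sigma_{ij}^2=1,\qquad \sigma:=\max_{i,j}\sigma_{ij}.$$
We assume one of two conditions.

* **(FM)** For some $p\ge4$, the variables $|W_{ij}|^p$ are uniformly integrable over $N,i,j$, and $N\sigma^{p-2}=O(1)$.
* **(SW)** For some $K<\infty$ and $0<\alpha\le2$, we have $\mathbb E\exp(|W_{ij}/K|^\alpha)\le2$ for all $N,i,j$, and $\sigma(\log N)^{1/\alpha}\to0$.

Let $A=V\Theta V^*$, where $\Theta$ is a fixed real diagonal $r\times r$ matrix and $V$ is any deterministic $N\times r$ matrix with $V^*V=I_r$. Let $a_1\ge\dots\ge a_{r_+}>0$ and $b_1\le\dots\le b_{r_-}<0$ be the nonzero eigenvalues of $\Theta$. We order the eigenvalues of a Hermitian matrix as $\lambda_1\ge\lambda_2\ge\cdots$.

**Theorem** (Geng–He–Liu–Zou [GHLZ]). *For each fixed $j\ge1$,*
$$\lambda_j(H+A)\to\rho_j:=\begin{cases}a_j+a_j^{-1}&\text{if } j\le r_+\text{ and }a_j>1,\\ 2&\text{otherwise,}\end{cases}$$
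$$\lambda_{N+1-j}(H+A)\to\begin{cases}b_j+b_j^{-1}&\text{if } j\le r_-\text{ and }b_j<-1,\\ -2&\text{otherwise.}\end{cases}$$
*The limits hold in probability under* (FM) *and almost surely under* (SW).

The diagonal variances of $W$ are also prescribed in [GHLZ]. We do not need that assumption.

### Previous work

The transition was discovered by Baik, Ben Arous and Péché [BBP]. For additive deformations of mean-field matrices, see [CDF, BGN]. Au [Au] treated band matrices of polynomial bandwidth. Bandeira, Cipolloni, Schröder and van Handel [BCSvH] treated bounded entries on regular graphs of degree $\gg\log^4N$. Geng, Liu and Zou [GLZ] treated symmetrically distributed sub-Gaussian entries, with a restriction on the support of $A$. For $A=0$, sharp norm bounds were proved in [BvH, LvHY, ASTY].

The only proof of the full theorem that I know is the one in [GHLZ], which already simplifies [GLZ]. It imports the moment bounds of [LvHY] and [ASTY], an inhomogeneous semicircle law, and the moment inequality of Boucheron, Bousquet, Lugosi and Massart. It then uses three walk expansions, separate norm estimates for the tails in the two regimes, an entry-resampling estimate, polynomial approximation and Rouché's theorem.

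### What is new

The contribution here is the proof. We keep the classical outline: bound the norm of the noise, find its spectral measure in a fixed direction, and reduce to an $r\times r$ matrix. Three observations shorten the work.

1. **One norm bound, directly from the GOE (§2).** We compare moments with a skewed Wigner matrix that is a conditional expectation of a Gaussian matrix. Jensen's inequality then gives the sharp constant $2$ without any symmetry of the entry laws.
2. **One truncation (§3).** After a cutoff that with high probability changes no entry, (FM) and (SW) give the same sub-Gaussian moment bound. The norm bound of §2 therefore removes the tails in both regimes.
3. **An isotropic law without combinatorics (§4).** For the resolvent $G$ and $i\ne j$, the ratio $G_{ij}/G_{ii}$ is linear in row $i$, so it is centered. This turns an estimate on the diagonal of $G$ into an operator-norm estimate on $\mathbb EG$.

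The comparison of closed walks in §2 is due to Bandeira and van Handel [BvH], and was extended to asymmetric laws in [LvHY]. We prove the version we need. A direct comparison for sub-Gaussian entries was suggested by van Handel [ASTY, Remark 2.1], with the comparison matrix controlled by the Bai–Yin theorem and concentration. Observation 1 replaces that step. The Schur formulas in §4 and the Birman–Schwinger count in §5 are standard.

### Tools and conventions

**(G)** [DS, Theorem II.11]. Let $\Gamma$ be an $n\times n$ GOE matrix with off-diagonal variance $1$. Then $\mathbb P(\|\Gamma\|>2\sqrt n+t)\le2e^{-t^2/4}$ for $t\ge0$. Hence $(\mathbb E\|\Gamma\|^q)^{1/q}\le2\sqrt n+C\sqrt q$ for $q\ge1$.

**(T)** Talagrand's inequality [Tao, Theorem 2.1.13]. Let $Z$ have independent complex coordinates bounded in modulus by $d$, and let $F$ be real-valued, convex and $1$-Lipschitz. Then $\mathbb P(|F(Z)-\mathbb EF(Z)|>t)\le Ce^{-ct^2/d^2}$.

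The constants in (G) and (T) are universal. Elsewhere, the constants $C,c>0$ may change from line to line but do not depend on $N$, on matrix indices, or on the order $k$ of a moment. We always take $N$ large. We write $O(N^{-\infty})$ for a quantity that is $O(N^{-D})$ for every $D$.

A *noise matrix* is an $N\times N$ Hermitian matrix with zero diagonal and independent centered entries above the diagonal.

## 2. The norm bound

**Lemma 1.** *Let $d=d_N\ge\sigma$ satisfy $d^2\log N\to0$. Let $M$ be a noise matrix with*
$$\mathbb E|M_{ij}|^k\le\sigma_{ij}^2\,(d\sqrt k)^{k-2}\qquad\text{for all integers }k\ge2.\tag{1}$$
*Then $\mathbb P(\|M\|>2+\delta)=O(N^{-\infty})$ for every $\delta>0$.*

**Proof.** *A skewed variable.* Let $g,g'$ be independent standard Gaussians, and put
$$\eta=\mathbb E\big[g'\,\big|\,\mathbf 1_{\{g'>1\}}\big],\qquad \xi=g+\delta\eta .$$
The variable $\eta$ is centered and takes two values, $a>0$ and $-b<0$. It equals $a$ with probability $\beta<1/2$, so $a>b$. Therefore
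$$\mathbb E\eta^k=\beta a\big(a^{k-1}-(-b)^{k-1}\big)>0\qquad(k\ge2).$$
Thus every term in the binomial expansion of $\mathbb E\xi^k$ is nonnegative. For even $k$, keep the term $\mathbb Eg^k=(k-1)!!$. For odd $k\ge3$, keep the term
$$\tbinom k3\,\mathbb Eg^{k-3}\,\delta^3\,\mathbb E\eta^3\ \ge\ \tfrac13(k-1)!!\,\delta^3\,\mathbb E\eta^3 .$$
Since $(k-1)!!\ge\sqrt{(k-1)!}\ge(k/e)^{(k-1)/2}$, there is $\kappa=\kappa(\delta)\in(0,1]$ with $\mathbb E\xi^k\ge(\kappa\sqrt k)^{k-2}$ for all $k\ge2$. Set $\tau=d/\kappa\ge\sigma$. Then (1) gives
$$\mathbb E|M_{ij}|^k\le(\sigma_{ij}/\tau)^2\;\mathbb E(\tau\xi)^k\qquad(k\ge2).\tag{2}$$

*Comparison of walks.* Choose an even integer $q$ with $q/\log N\to\infty$ and $q\tau^2\to0$, and put $n=\lceil\tau^{-2}\rceil+q$. Let $Y$ be the $n\times n$ symmetric matrix with zero diagonal and independent copies of $\tau\xi$ above the diagonal.

Expand $\mathbb E\operatorname{Tr}M^q$ and $\mathbb E\operatorname{Tr}Y^q$ over closed walks of length $q$. Group the walks by shape, that is, up to injective relabelling of their vertices. A shape with a loop, or with an edge traversed only once, contributes zero to both sums.

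Consider any other shape. Let it have $v\le q$ vertices and edge multiplicities $k_e$, and put $w=\prod_e\mathbb E(\tau\xi)^{k_e}>0$. By (2), its contribution to $\mathbb E\operatorname{Tr}M^q$ has modulus at most
$$w\sum_{\text{labellings}}\ \prod_e(\sigma_e/\tau)^2\le wN\tau^{-2(v-1)}.$$
For this inequality, discard the factors outside a spanning tree, which are at most $1$. Then sum over the labels one leaf at a time, using $\sum_j\sigma_{ij}^2=1$. The same shape contributes
$$w\,n(n-1)\cdots(n-v+1)\ge wn\tau^{-2(v-1)}$$
to $\mathbb E\operatorname{Tr}Y^q$. Hence
$$\mathbb E\|M\|^q\le\mathbb E\operatorname{Tr}M^q\le\frac Nn\,\mathbb E\operatorname{Tr}Y^q\le N\,\mathbb E\|Y\|^q .$$

*Jensen's inequality.* Let $\Gamma,\Gamma'$ be independent $n\times n$ GOE matrices. We can realize $Y$ as the conditional expectation of $\tau(\Gamma+\delta\Gamma')$ given the variables $\Gamma_{ij}$ and $\mathbf 1_{\{\Gamma'_{ij}>1\}}$ for $i<j$. By Jensen's inequality and (G),
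$$(\mathbb E\|M\|^q)^{1/q}\le N^{1/q}(1+\delta)\,\tau\,(2\sqrt n+C\sqrt q)=2+2\delta+o(1).$$
Markov's inequality gives $\mathbb P(\|M\|>2+3\delta)\le e^{-cq}=O(N^{-\infty})$. Since $\delta$ is arbitrary, the lemma follows. ∎

## 3. Truncation

**Lemma 2.** *Under* (FM) *or* (SW) *there are numbers $d=d_N\ge\sigma$ with $d^2\log N\to0$, and a noise matrix $B$ with variances $s_{ij}=\mathbb E|B_{ij}|^2$, such that*
$$|B_{ij}|\le2d,\qquad s_{ij}\le\sigma_{ij}^2,\qquad \min_i\sum_js_{ij}\to1,\tag{3}$$
*and $\|H-B\|\to0$. This last limit holds in probability under* (FM) *and almost surely under* (SW).

**Proof.** In both regimes $\sigma\sqrt{\log N}\to0$ and
$$\mathbb E|H_{ij}|^3\le C\sigma\,\sigma_{ij}^2.\tag{4}$$
We will choose $\varepsilon=\varepsilon_N\to0$ with $\sigma\sqrt{\log N}\le\varepsilon^3$, and put $d=\varepsilon/\sqrt{\log N}$, so that two properties hold.

* **(a)** The event $\mathcal E=\{\max_{i,j}|H_{ij}|\le\varepsilon\}$ has probability $1-o(1)$ under (FM), and $1-O(N^{-\infty})$ under (SW).
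* **(b)** For $i\ne j$ and all $k\ge3$, we have $\mathbb E\big[|H_{ij}|^k;\,|H_{ij}|\le\varepsilon\big]\le\sigma_{ij}^2(Cd\sqrt k)^{k-2}$.

*The choice under* (FM). For each fixed $t>0$,
$$\mathbb P\big(\max_{i,j}|H_{ij}|>t\big)\le t^{-p}N\sigma^{p-2}\max_{i,j}\mathbb E\big[|W_{ij}|^p;\,|W_{ij}|>t/\sigma\big]\to0.$$
So (a) holds if $\varepsilon\to0$ slowly enough. Also $C\sigma/\varepsilon\le C\sigma^{2/3}\le N^{-c}$. By (4), the expectation in (b) is therefore at most $\sigma_{ij}^2\varepsilon^{k-2}N^{-c}$. The inequality $e^{-x}\le x^{-1/2}$ gives
$$N^{-c/(k-2)}\le\sqrt{k/(c\log N)},$$
which proves (b).

*The choice under* (SW). Take $\varepsilon^3=\sigma(\log N)^{1/\alpha}$. Then
$$\mathbb P(\mathcal E^c)\le2N^2\exp\big(-(K\varepsilon^2)^{-\alpha}\log N\big)=O(N^{-\infty}).$$
For $k>\log N$, (b) is immediate because $\varepsilon\le d\sqrt k$. For $3\le k\le\log N$, integrating the tail bound gives $\mathbb E|W_{ij}|^k\le(Ck^{1/\alpha})^k\le(C'k^{1/\alpha})^{k-2}$. Since $\alpha\le2$,
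$$\sigma k^{1/\alpha}=\varepsilon^3(k/\log N)^{1/\alpha}\le d\sqrt k,$$
and (b) follows.

*The decomposition.* From here the argument is the same in both regimes. Split each off-diagonal entry $H_{ij}$ into three pieces, according to whether $|H_{ij}|$ lies in $[0,d]$, $(d,\varepsilon]$ or $(\varepsilon,\infty)$. Centering each piece gives noise matrices $B,T,R$, in that order, with
$$H=\operatorname{diag}(H)+B+T+R.$$
Clearly $|B_{ij}|\le2d$ and $s_{ij}\le\sigma_{ij}^2$. Since $\sigma/d\le\varepsilon^2$, (4) gives
$$\mathbb E\big[|H_{ij}|^2;\,|H_{ij}|>d\big]\le C\varepsilon^2\sigma_{ij}^2.\tag{5}$$
For $i\ne j$, the left side bounds $\mathbb E|H_{ij}-B_{ij}|^2$, so $\sqrt{s_{ij}}\ge(1-C\varepsilon)\sigma_{ij}$. As $\sigma_{ii}\le\sigma\to0$, this proves (3).

Fix $L\ge1$. The matrix $LT$ satisfies (1) with $C(2L)^3d$ in place of $d$: use (5) for $k=2$ and (b) for $k\ge3$. Lemma 1 and Borel–Cantelli give $\limsup\|T\|\le2/L$ almost surely. Hence $\|T\|\to0$ almost surely.

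On $\mathcal E$ we have $\|\operatorname{diag}(H)\|\le\varepsilon$, and $R_{ij}=-\mathbb E[H_{ij};\,|H_{ij}|>\varepsilon]$ for $i\ne j$. So on $\mathcal E$, by (4),
$$\|R\|\le\max_i\sum_j|R_{ij}|\le C\sigma/\varepsilon^2\le C\varepsilon .$$
Now (a) gives $\|H-B\|\to0$ in the stated mode. ∎

By (3), the matrix $B$ satisfies (1) with $2d$ in place of $d$. Thus
$$\mathbb P(\|B\|>2+\delta)=O(N^{-\infty})\qquad\text{for every }\delta>0.\tag{6}$$

## 4. The isotropic law

Let $\mu_{\rm sc}$ be the semicircle law on $[-2,2]$. For $z>2$ put
$$m(z)=\int\frac{\mu_{\rm sc}(dt)}{z-t}=\frac{z-\sqrt{z^2-4}}2,\qquad\text{so that}\qquad \frac1{m(z)}=z-m(z).$$

**Lemma 3.** *Let $B$ be as in Lemma 2. Fix $\ell\ge1$, and let $U=U_N$ be deterministic $N\times\ell$ matrices with $U^*U=I_\ell$. For every bounded continuous $f:\mathbb R\to\mathbb R$,*
$$U^*f(B)U\to\Big(\int f\,d\mu_{\rm sc}\Big)I_\ell\qquad\text{almost surely.}$$

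**Proof.** Fix a real $z\ge4$ and write $m=m(z)\le1/2$. Let $\Omega=\{\|B\|\le3\}$. Define $G=(z-B)^{-1}$ on $\Omega$, and $G=I$ otherwise. Then always
$$(z+3)^{-1}I\preceq G\preceq I.$$
Define $G^{(i)}$ by the same rule from the matrix $B^{(i)}$ obtained by deleting row and column $i$, using the event $\{\|B^{(i)}\|\le3\}$. Then $G^{(i)}$ is independent of row $i$ of $B$.

On $\Omega$ all these matrices are true resolvents. Block inversion gives, for $j\ne i$,
$$\frac1{G_{ii}}=z-\sum_{k,l\ne i}B_{ik}G^{(i)}_{kl}B_{li},\qquad G_{jj}-G^{(i)}_{jj}=\frac{|G_{ij}|^2}{G_{ii}},\tag{7}$$
$$\frac{G_{ij}}{G_{ii}}=\sum_{k\ne i}B_{ik}G^{(i)}_{kj}.\tag{8}$$
Every random variable below is bounded by a fixed power of $N$. By (6), we may therefore take expectations in a relation valid on $\Omega$ at the cost of an error $O(N^{-\infty})$. All error terms are uniform in the indices.

*Step 1: concentration.* For a deterministic unit vector $x\in\mathbb C^N$, put
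$$F(B)=\max_{\|u\|\le1}\big\{2\operatorname{Re}(x^*u)-u^*(z-B)u\big\}.$$
As a function of $(B_{ij})_{i<j}$, this is a maximum of $\sqrt2$-Lipschitz affine functions, so it is convex and $\sqrt2$-Lipschitz. On $\Omega$ the unconstrained maximizer $u=Gx$ has norm at most $1$, so $F(B)=x^*Gx$ there. Since $d^2\log N\to0$, (T) gives
$$\mathbb P\big(|x^*(G-\mathbb EG)x|>t\big)=O(N^{-\infty})\tag{9}$$
for every fixed $t>0$, uniformly in $x$. Put $g_i=\mathbb EG_{ii}$. A union bound over the coordinate vectors yields
$$\mathbb E\max_i|G_{ii}-g_i|\to0.\tag{10}$$

*Step 2: the diagonal.* On $\Omega$, the second identity in (7) and $G^2\preceq G$ give
$$0\le\sum_{j\ne i}s_{ij}\big(G_{jj}-G^{(i)}_{jj}\big)\le\sigma^2\frac{(G^2)_{ii}}{G_{ii}}\le\sigma^2 .$$
Take expectations in the first identity in (7). Independence, the last display and (10) give
$$\frac1{g_i}=z-\sum_js_{ij}g_j+o(1).$$
Subtract this from $1/m=z-m$, and use $\sum_js_{ij}=1-o(1)$, to get
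$$g_i-m=g_i\,m\sum_js_{ij}(g_j-m)+o(1).$$
Since $0<g_im\le1/2$ and $\sum_js_{ij}\le1$, it follows that $\max_i|g_i-m|\to0$. Let $D$ be the diagonal part of $G$. Using (10) again,
$$\mathbb E\|I-mD^{-1}\|\le(z+3)\,\mathbb E\max_i|G_{ii}-m|\to0.\tag{11}$$

*Step 3: from the diagonal to the whole matrix.* The right side of (8) has mean zero, because row $i$ is centered and independent of $G^{(i)}$. So $\mathbb E[D^{-1}G]$ has diagonal entries $1$ and off-diagonal entries $O(N^{-\infty})$. By (11) and $\|G\|\le1$,
$$\|\mathbb EG-mI\|\le\big\|\mathbb E[(I-mD^{-1})G]\big\|+m\,\big\|\mathbb E[D^{-1}G]-I\big\|\to0.\tag{12}$$

*Step 4: conclusion.* Let $x=x_N$ be deterministic unit vectors. Let $\mu_N$ be the spectral measure of $B$ at $x$, so that $\int f\,d\mu_N=x^*f(B)x$. By (6), (9), (12) and Borel–Cantelli, almost surely $\mu_N$ is eventually supported in $[-3,3]$ and
$$\int\frac{\mu_N(dt)}{z-t}\to m(z)\qquad\text{for every rational }z\ge4.$$
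Any weak limit point of $(\mu_N)$ thus has Stieltjes transform $m$ on $[4,\infty)$. Expanding in $1/z$ shows that it has the same moments as $\mu_{\rm sc}$, so it equals $\mu_{\rm sc}$. This proves the case $\ell=1$. For general $\ell$, apply that case to $x=Uy$ with $y$ a fixed unit vector in $\mathbb C^\ell$, and polarize. ∎

## 5. Proof of the theorem

Replacing $(H,A)$ by $(-H,-A)$ exchanges the two assertions, so we prove the first. Weyl's inequality gives
$$|\lambda_j(H+A)-\lambda_j(B+A)|\le\|H-B\|.$$
By Lemma 2, it suffices to show that $\lambda_j(B+A)\to\rho_j$ almost surely. Each statement below holds almost surely, and only countably many are used.

*Lower bound at the edge.* Fix a rational $\delta>0$. Apply Lemma 3 with $f(t)=\min\{1,(t-2+\delta)_+\}$, and with $U$ formed from the first $j+r$ coordinate vectors. The limit is a positive multiple of $I_{j+r}$, so eventually $\operatorname{rank}f(B)\ge j+r$. This means $\lambda_{j+r}(B)>2-\delta$. Since $\operatorname{rank}A\le r$, interlacing gives $\lambda_j(B+A)\ge\lambda_{j+r}(B)$. Hence
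$$\liminf_{N\to\infty}\lambda_j(B+A)\ge2.\tag{13}$$

*Counting eigenvalues above the edge.* Fix a rational $z>2$ different from all the $\rho_i$. By (6), eventually $\|B\|\le(2+z)/2$. Then $S=(z-B)^{-1/2}$ exists, and $S^2=f(B)$ for a fixed bounded continuous $f$ that equals $(z-t)^{-1}$ for $t\le(2+z)/2$. Lemma 3 gives
$$Q:=V^*S^2V\to m(z)I_r.$$
We have
$$S(B+A-z)S=SV\Theta V^*S-I.$$
By Sylvester's law of inertia, the number of eigenvalues of $B+A$ above $z$ equals the number of eigenvalues of $SV\Theta V^*S$ above $1$. The nonzero eigenvalues of this matrix, with multiplicity, are those of $\Theta Q$, and $\Theta Q\to m(z)\Theta$.

The map $z\mapsto1/m(z)$ is an increasing bijection from $(2,\infty)$ to $(1,\infty)$, with inverse $a\mapsto a+1/a$. So $1$ is not an eigenvalue of $m(z)\Theta$, and exactly $\#\{i:\rho_i>z\}$ of its eigenvalues exceed $1$. Eventually, then, $B+A$ has exactly that many eigenvalues above $z$. Since $\rho_1\ge\rho_2\ge\cdots$, for all large $N$ we have
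$$\lambda_j(B+A)>z\quad\Longleftrightarrow\quad\rho_j>z.$$
The admissible $z$ are dense in $(2,\infty)$. Together with (13), this gives $\lambda_j(B+A)\to\rho_j$. ∎

**Remark.** The proof uses (FM) only through three consequences: $\sup\mathbb E|W_{ij}|^3<\infty$, $\sigma=O(N^{-c})$ for some $c>0$, and $\max_{i,j}|H_{ij}|\to0$ in probability. The limits therefore hold in probability under these three conditions alone.
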